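\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\fin}{f^{in}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}

\title[Global solutions and critical mass for C-F equations]
{Global solutions and critical mass for continuous
coagulation--fragmentation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast coagulation can be, relative to the fragmentation rate
$a$, if the continuous coagulation--fragmentation equation is to be globally
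solvable. Unique global classical solutions of arbitrary mass exist whenever
the coagulation kernel is bounded by $\la(x)+\la(y)$, with $\la$ locally
bounded and $\la(x)=O(x)+o(xa(x))$ at infinity. Earlier results for general
rates required $\la=O((1+a)^\alpha)$ with $\alpha<1$. On the borderline
$\la(x)=\kappa xa(x)$ we construct global solutions below an explicit mass
threshold. For every power law $a(x)=x^\gamma$, $\gamma>0$, and every
integrable self-similar daughter distribution, this threshold is the exact
critical mass of the borderline kernel. For binary fragmentation we also prove
uniqueness up to and including the critical mass. Finally, the bound
$K(1+a(x))^\alpha(1+a(y))^\alpha$ on the kernel, known to give local
solvability, guarantees global solvability if and only if $\alpha\le1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Populations of clusters that merge and break up are commonly modelled by
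Smoluchowski's equation with a linear fragmentation term; we refer to
\cite{BLL} for its history and applications. Fast coagulation may carry mass
to infinite sizes in finite time, while fragmentation acts in the opposite
direction. This paper is about the exact balance between the two effects in
the problem
\begin{equation}\label{cf}
\partial_tf=\mathcal Cf+\mathcal Ff,\qquad f(0,x)=\fin(x),\qquad t>0,\ x>0,
\end{equation}
where $f$ is the density of clusters of size $x$ and
\begin{align*}
\mathcal Cf(x)&=\frac12\int_0^xk(x-y,y)f(x-y)f(y)\md y
 -f(x)\int_0^\infty k(x,y)f(y)\md y,\\
\mathcal Ff(x)&=-a(x)f(x)+\int_x^\infty a(y)b(x,y)f(y)\md y .
\end{align*}
The coagulation kernel $k$, the fragmentation rate $a$ and the daughter
distribution $b$ are nonnegative and measurable, $k$ is symmetric, and
$b(x,y)=0$ for $x>y$. Relations between coefficients are meant almost
everywhere. Put
\[
n_p(y)=\int_0^yx^pb(x,y)\md x,\qquad N_p(y)=y^p-n_p(y),\qquad
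\delta_p=\liminf_{y\to\infty}\frac{N_p(y)}{y^p}.
\]
Throughout, we make the same assumptions on fragmentation as in \cite{Ban}:
for some $l\ge0$, $b_0>0$ and $m_0>1$,
\begin{equation}\label{frag}
a\in L_{\infty,loc}([0,\infty)),\qquad n_1(y)=y,\qquad
n_0(y)\le b_0(1+y^l),\qquad\delta_{m_0}>0 .
\end{equation}
In particular, $a$ need not be monotone, continuous or polynomially bounded.

We work in $X_m=L_1(\R_+,x^m\md x)$ and $X_{0,m}=L_1(\R_+,w_m\md x)$, where
$w_m(x)=1+x^m$. Their norms are $\|\cdot\|_{[m]}$ and $\|\cdot\|_{[0,m]}$, and
a subscript $+$ marks the positive cone. The mass of a density $f$ is
$\|f\|_{[1]}$.

Global solvability of \eqref{cf} has been studied along two lines. The
operator approach, going back to \cite{AizBak}, treats $\mathcal C$ as a
perturbation of $\mathcal F$, and reaches unbounded kernels through the
analyticity of the fragmentation semigroup \cite{BaLa12}. In this way Banasiak
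\cite[Theorems 3.1 and 5.1]{Ban} proved the following. If $0<\alpha<1$,
$m>\max\{1,l\}$ and $(1+a)^\alpha\fin\in X_{0,m,+}$, then \eqref{cf} has a
local classical solution when
\begin{equation}\label{prod}
k(x,y)\le K(1+a(x))^\alpha(1+a(y))^\alpha,
\end{equation}
and a global one when
\begin{equation}\label{sum}
k(x,y)\le K\big((1+a(x))^\alpha+(1+a(y))^\alpha\big).
\end{equation}
Related conditions, again with $\alpha<1$, are used for models with growth or
diffusion in \cite{BaLa20,LW,Shi}.

The weak compactness approach \cite{St89} covers, in particular,
$k=x^{\beta_1}y^{\beta_2}+x^{\beta_2}y^{\beta_1}$ with
$\beta_1,\beta_2\in[0,1]$ and $a=x^\gamma$, $\gamma>0$. It yields
mass-conserving solutions if $\gamma>\beta_1+\beta_2-1$, see
\cite{daC,EMP,ELMP}. For a range of exponents with $\gamma=\beta_1+\beta_2-1$,
Lauren\c cot \cite{Lau} obtained such solutions for small mass. In the case
$k=xy$, $a=x/2$, $b=2/y$, the critical mass predicted in \cite{VZ} has been
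confirmed by Tran and Van \cite{TV} and Van \cite{Van}. All these kernels grow
at most linearly in each variable. Kernels such as $x^\beta+y^\beta$ with
$\beta>1$ are more singular: without fragmentation they cause instantaneous
gelation \cite{CdC}.

The aim of this paper is to replace \eqref{sum} by a sharp condition. We
assume that, for some $K,\kappa\ge0$ and a measurable $\la\ge0$,
\begin{equation}\label{K}
k(x,y)\le\la(x)+\la(y),\qquad\la(x)\le K(1+x)+\kappa xa(x),
\end{equation}
so that coagulation may exceed the fragmentation rate by a full power of the
size. First, we construct global solutions when the mass $\rho$ satisfies an
explicit bound on $\kappa\rho$ (Theorem \ref{thex}), and give conditions under
which they are unique and classical (Theorem \ref{thcl}). If $\kappa$ can be
taken arbitrarily small, the mass is unrestricted. This includes \eqref{sum}
with $\alpha=1$, for all data in $X_{0,m,+}$, $m>\max\{1,l\}$ (Corollary
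\ref{cor}). Second, we show that the bound on the mass is optimal. For
$a=x^\gamma$, $k=\kappa(x^{1+\gamma}+y^{1+\gamma})$ and self-similar $b$, a
global mass-conserving solution with data in $X_{0,2,+}$ exists if and only if
\[
\kappa\rho\le\max_{1\le p\le2}\frac{\delta_p}{p},
\]
and for binary fragmentation we prove uniqueness in this whole range (Theorem
\ref{thcrit}). Third, we show that \eqref{prod} guarantees global solvability
exactly when $\alpha\le1/2$ (Theorem \ref{thprod}). For non-binary
fragmentation our uniqueness result may not reach the critical mass, see Remark
\ref{remopen}.

Under \eqref{K} the coagulation term is no longer a lower order perturbation
of $\mathcal F$, so we do not use the fragmentation semigroup. We rely on the
cancellation between its gain and loss parts, and obtain classical regularity
from a stability estimate.

\section{Preliminary estimates}

We write $\iint\Psi ff$ for
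$\int_0^\infty\!\int_0^\infty\Psi(x,y)f(x)f(y)\md x\md y$, and $C,c$ for
positive constants that may change from line to line. For a function $\theta$
on $\R_+$ let
\[
\chi_\theta(x,y)=\theta(x+y)-\theta(x)-\theta(y),\qquad
N_\theta(y)=\theta(y)-\int_0^y\theta(x)b(x,y)\md x,
\]
and write $\chi_p$ when $\theta(x)=x^p$. Note that $N_\theta\ge0$ if
$\theta(x)/x$ is nondecreasing.

\begin{definition}\label{def}
A \emph{solution} of \eqref{cf} on $[0,T)$ is a nonnegative
$f\in C([0,T),X_0)$ with locally bounded mass, such that $\iint kff$ and
$\int n_0af$ are locally integrable on $[0,T)$ and
$f(t)=\fin+\int_0^t(\mathcal Cf+\mathcal Ff)\md s$ in $X_0$. It is \emph{of
order $m$} if also $f\in L_{\infty,loc}([0,T),X_{0,m})$ and
$af\in L_{1,loc}([0,T),X_{0,m})$.
\end{definition}

The integral equation is equivalent to the identity
\begin{equation}\label{weak}
\ddt\int\theta f=\frac12\iint k\chi_\theta ff-\int aN_\theta f,
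\end{equation}
integrated in time, for all bounded measurable $\theta$. By symmetry,
\eqref{K} gives
\begin{equation}\label{sym}
\frac12\iint k\chi_\theta ff\le\iint\la(x)\Psi(x,y)ff
\quad\text{whenever }\Psi\ge\max\{\chi_\theta,0\}.
\end{equation}
It also gives, for $p\ge1$,
\begin{equation}\label{law}
\la(x)(1+x^{p-1})\le C(1+a(x))w_p(x).
\end{equation}

\begin{lemma}\label{lemtest}
Assume \eqref{K} and let $f$ be a solution of order $m>\max\{1,l\}$. Then
\eqref{weak} holds for every locally Lipschitz $\theta$ on $[0,\infty)$ with
$|\theta'|\le C(1+x^{m-1})$. In particular, $f$ conserves mass and
$f\in C([0,T),X_{0,m})$.
\end{lemma}

\begin{proof}
For $\theta_n(x)=\theta(\min\{x,n\})$ we have, uniformly in $n$,
$|N_{\theta_n}|\le Cw_m$ and
\[
|\chi_{\theta_n}(x,y)|\le C+C\min\{x,y\}(1+\max\{x,y\}^{m-1})
\le C(1+x^{m-1})w_m(y).
\]
By \eqref{law}, dominated convergence applies in \eqref{weak}. The choice
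$\theta=x$ gives conservation of mass. The choice $\theta=w_m$ shows that
$\|f(t)\|_{[0,m]}$ is continuous, and Scheff\'e's lemma completes the proof.
\end{proof}

For $p\ge1$ the quantity
$N_p(y)/y^p=\int_0^y(1-(x/y)^{p-1})(x/y)b(x,y)\md x$ is nondecreasing and
concave in $p$, and vanishes at $p=1$. The same is then true of $\delta_p$, so
$\delta_p>0$ for all $p>1$, as observed in \cite[Theorem 2.2]{Ban}. For
$\mu\ge0$ we define the interval
\[
I(\mu)=\{p>1:\ p\mu<\delta_p\}.
\]
Any given $p>1$ belongs to $I(\mu)$ when $\mu$ is small enough.

\begin{lemma}
Let $p>1$ and $\ep>0$. For all $x,y>0$,
\begin{align}
\chi_p(x,y)&\le px^{p-1}y\qquad\text{if }p\le2,\label{e1}\\
\chi_p(x,y)&\le(p+\ep)x^{p-1}y+C_\ep xy^{p-1},\label{e2}\\
(x+y)^p-x^p&\le(p+\ep)x^{p-1}y+C_\ep y^p.\label{e3}
\end{align}
If \eqref{K} holds, $p>l$ and $p\in I(\kappa\rho)$, then there are $\ep,c>0$
such that, for each $L\ge0$,
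\begin{equation}\label{absorb}
\big((p+\ep)\rho x^{p-1}+L\big)\la+a(n_0-N_p)\le C_Lw_p-c\,aw_p .
\end{equation}
\end{lemma}

\begin{proof}
For $p\le2$ we have $\partial_y\chi_p=p((x+y)^{p-1}-y^{p-1})\le px^{p-1}$,
which gives \eqref{e1}. In \eqref{e2} and \eqref{e3} the first term suffices
if $y\le\eta x$, with $\eta=\eta(\ep)$ small. Otherwise $x+y\le(1+1/\eta)y$
and the second term suffices, since $\chi_p\le px(x+y)^{p-1}$.

Choose $\ep$ and $c$ with $(p+\ep)\kappa\rho+c<\delta_p$. Since
$p>\max\{1,l\}$, for large $x$ we have
$(p+\ep)\kappa\rho x^p+L\kappa x+n_0-N_p\le-cw_p$. For the other $x$ the rate
$a$ is bounded, and the terms involving $K$ are $O(w_p)$. This proves
\eqref{absorb}.
\end{proof}

\section{Global solvability}

Assume \eqref{K}, and let $\fin\in X_{0,1,+}$ have mass at most $\rho$. Let
$f_n$ solve \eqref{cf} with the kernel $k_n=k\one_{\{x+y<n\}}$ and the datum
$\fin\one_{(0,n)}$. This is an ordinary differential equation in $L_1(0,n)$
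with a locally Lipschitz right-hand side. Its solution is nonnegative and
conserves mass, and it is global because
$\ddt\|f_n\|_{[0]}\le C_n\|f_n\|_{[0]}$.

Compactness proofs usually impose a uniform integrability condition on $b$. We
avoid this by viewing $xf_n$ as the solution of a linear equation, that of a
tagged unit of mass (cf.\ \cite{DFT}), and stopping it at a large size.

\begin{lemma}\label{lemcomp}
Let $m>\max\{1,l\}$ and suppose that, for each $T>0$,
\begin{equation}\label{bound}
\sup_n\Big(\sup_{t\le T}\|f_n(t)\|_{[0,m]}
+\int_0^T\|af_n\|_{[0,m]}\md t\Big)<\infty .
\end{equation}
Then \eqref{cf} has a global solution of order $m$.
\end{lemma}

\begin{proof}
Fix $T$. Below, $t\le T$, $R\ge1$, and the constants do not depend on $n$.
With $\beta=m-\max\{1,l\}$, \eqref{bound} gives
\begin{equation}\label{tail}
\int_R^\infty f_n(t)\md x+\int_0^T\!\!\int_R^\infty(\la+an_0)f_n\md x\md t
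\le CR^{-\beta}.
\end{equation}

1. The function $g_n=xf_n$ solves the linear equation
$\partial_tg=-q_ng+Q_ng+Sg$, where $q_n=a+\int k_n(\cdot,y)f_n(y)\md y$ and
\[
Q_ng(x)=\int_0^xk_n(x-y,y)g(x-y)f_n(y)\md y,\quad
Sg(x)=\int_x^\infty\frac xya(y)b(x,y)g(y)\md y .
\]
Let $u_n$ solve the same equation on $(0,R)$, with $u_n=0$ on $[R,\infty)$ and
$u_n(0)=g_n(0)\one_{(0,R)}$. As $Q_n$ and $S$ are positive operators,
$0\le u_n\le g_n$. Moreover,
\[
\ddt\int u_n=-J_n,\qquad
J_n=\iint_{x+y\ge R}k_n(x,y)u_n(x)f_n(y)\md x\md y .
\]
Put $p=\min\{m,2\}$ and test the equation with $x^{p-1}$. Fragmentation
contributes a nonpositive term, so by symmetry and \eqref{e1},
\begin{align*}
\ddt\int x^{p-1}u_n+R^{p-1}J_n
&\le\iint k_n\,x\big((x+y)^{p-1}-x^{p-1}\big)f_nf_n\\
&=\frac12\iint k_n\chi_pf_nf_n\le p\rho\int x^{p-1}\la f_n .
\end{align*}
By \eqref{law} and \eqref{bound}, $\int_0^TJ_n\md t\le CR^{1-p}$. Since
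$\int g_n$ is constant,
\begin{equation}\label{close}
\|g_n(t)-u_n(t)\|_{[0]}=\int_R^\infty g_n(0)\md x+\int_0^tJ_n\md s\le CR^{1-p}.
\end{equation}

2. For fixed $R$, let $\omega(t,\delta)\le\rho$ be the supremum of
$\int_Eu_n(s)$ over all $n$, all $s\le t$ and all $E\subset(0,R)$ with
$|E|\le\delta$. The kernel is bounded on $(0,R)^2$ and Lebesgue measure is
translation invariant, so $\int_EQ_nu_n(s)\le C_R\,\omega(s,\delta)$ for such
$E$. The operator $S$ is bounded on $L_1(0,R)$. Since
$u_n\le L\one_{(0,R)}+u_n\one_{\{u_n>L\}}$ and $|\{u_n>L\}|\le\rho/L$, we have
$\int_ESu_n(s)\le L\int_ES\one_{(0,R)}+C_R\,\omega(s,\rho/L)$. Hence
\[
\omega(t,\delta)\le\sup_{E}\int_E\big(x\fin+TL\,S\one_{(0,R)}\big)
+C_R\int_0^t\big(\omega(s,\delta)+\omega(s,\rho/L)\big)\md s .
\]
Letting $\delta\to0$ and then $L\to\infty$, we get
$\omega(t,0+)\le2C_R\int_0^t\omega(s,0+)\md s$, and so $\omega(T,0+)=0$. By
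\eqref{close}, the family $\{xf_n(t)\}$ is uniformly integrable.

3. To exclude concentration at $x=0$, take $\theta=\one_{(0,\eta)}$ in
\eqref{weak}. Then $\chi_\theta\le0$, so
\[
\int_0^\eta f_n(t)\le\int_0^\eta\fin
+\int_0^t\!\!\int_0^\infty a(y)f_n(s,y)\int_0^\eta b(x,y)\md x\md y\md s .
\]
Split the $y$-integral at $\eta_1<1$ and at $R$. The first part is at most
$C\int_0^t\int_0^{\eta_1}f_n$. The second tends to $0$ with $\eta$, uniformly
in $n$, by step 2 and Egorov's theorem. The third is $O(R^{-\beta})$.
Therefore $\nu(t)=\lim_{\eta\to0}\sup_{n,\,s\le t}\int_0^\eta f_n(s)$
satisfies $\nu(t)\le C\int_0^t\nu$, and $\nu=0$.

4. By the Dunford--Pettis theorem, $\{f_n(t)\}$ is relatively weakly compact
in $X_0$. The equation and \eqref{tail} give
$\|f_n(t)-f_n(s)\|_{[0]}\le C_R|t-s|+CR^{-\beta}$ for every $R$, so the $f_n$
are equicontinuous. By the Arzel\`a--Ascoli argument, along a subsequence
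$f_n(t)\rightharpoonup f(t)$ in $X_0$ for all $t\ge0$, with
$f\in C([0,\infty),X_0)$. The bounds \eqref{bound} and \eqref{tail} pass to
$f$ by lower semicontinuity.

Let $\theta$ be bounded. For $n>2R$ we have $k_n=k$ on $(0,R)^2$, and
$\int_0^Rk\chi_\theta f_n(y)\md y$ converges pointwise and boundedly on
$(0,R)$. Thus the parts of the integrals in \eqref{weak} over $(0,R)^2$ and
$(0,R)$ converge. After integration in time, the other parts are
$O(R^{-\beta})$ by \eqref{K}, \eqref{bound} and \eqref{tail}. Hence $f$
satisfies \eqref{weak}.
\end{proof}

\begin{theorem}\label{thex}
Assume \eqref{frag} and \eqref{K}. Let $m>\max\{1,l\}$ and $\rho>0$ be such
that $m$ and $\min\{m,2\}$ belong to $I(\kappa\rho)$. Then, for each
$\fin\in X_{0,m,+}$ of mass at most $\rho$, problem \eqref{cf} has a global
mass-conserving solution $f\in C([0,\infty),X_{0,m})$ of order $m$.
\end{theorem}

\begin{proof}
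By Lemmas \ref{lemtest} and \ref{lemcomp} it suffices to prove \eqref{bound}.
Take $\theta=w_m$ in \eqref{weak} and use \eqref{sym}, \eqref{absorb}, and
either \eqref{e1} or \eqref{e2}. This gives
\begin{equation}\label{mom}
\ddt\|f_n\|_{[0,m]}+c\|af_n\|_{[0,m]}\le C\|f_n\|_{[0,m]}
+C\|f_n\|_{[m-1]}\int x\la f_n,
\end{equation}
where the last term is absent if $m\le2$. In that case Gronwall's inequality
gives \eqref{bound}. If $m>2$, then $2\kappa\rho<\delta_2$, and therefore
\[
\ddt\|f_n\|_{[2]}\le\int(2\rho x\la-aN_2)f_n
\le C(\rho+\|f_n\|_{[2]})-c\|af_n\|_{[2]} .
\]
It follows that $\int_0^T\!\int x\la f_n$ is bounded uniformly in $n$. Since
$\|f_n\|_{[m-1]}\le\|f_n\|_{[0,m]}$, Gronwall's inequality applies to
\eqref{mom} again.
\end{proof}

\section{Classical solvability}

We begin with the weighted $L_1$ inequality familiar from uniqueness proofs
such as \cite{BaCa,EMR}. For two solutions $f,g$ put $e=f-g$ and
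$\bar f=(f+g)/2$. Then $f(x)f(y)-g(x)g(y)=e(x)\bar f(y)+\bar f(x)e(y)$.
Multiplying the equation for $e$ by $\theta\operatorname{sign}e$, where
$\theta\ge0$ is bounded, we get
\begin{equation}\label{kato}
\ddt\int\theta|e|\le\iint k\,\Delta_\theta\,|e(x)|\bar f(y)\md x\md y
-\int aN_\theta|e|,
\end{equation}
where $\Delta_\theta(x,y)=\theta(x+y)-\theta(x)+\theta(y)$.

\begin{theorem}\label{thcl}
Assume \eqref{frag} and \eqref{K}, and let $\sigma\in[0,1]$ be such that
\begin{equation}\label{Ks}
\la(x)\le C(1+x)^\sigma(1+a(x));
\end{equation}
this always holds with $\sigma=1$. Let $p>\max\{1,l\}$ and $m=p+\sigma$, and
suppose that $p$, $m$ and $\min\{m,2\}$ belong to $I(\kappa\rho)$. Then, for
each $\fin\in X_{0,m,+}$ of mass at most $\rho$, problem \eqref{cf} has
exactly one global solution of order $m$. This solution is classical:
\[
f\in C([0,\infty),X_{0,m})\cap C^1((0,\infty),X_{0,p}),\qquad
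af\in C((0,\infty),X_{0,p}).
\]
\end{theorem}

\begin{proof}
Existence follows from Theorem \ref{thex}.

1. Let $f,g$ be solutions of order $m$ with masses at most $\rho$. By
\eqref{Ks}, $\la w_p\le C(1+a)w_m$, so all gain and loss terms belong to
$L_{1,loc}([0,\infty),X_{0,p})$. Thus $f$ and $g$ are locally absolutely
continuous in $X_{0,p}$, and \eqref{kato} holds whenever
$0\le\theta\le Cw_p$. For $\theta=w_p$, \eqref{e3} gives
\[
0\le\Delta_\theta\le(p+\ep)x^{p-1}y+Cw_p(y)\le Cw_p(x)w_p(y).
\]
We use the first upper bound for the part $\la(x)$ of the kernel and the
second for the part $\la(y)$. By \eqref{absorb} with
$L=C\sup_{t\le T}\|\bar f\|_{[0,p]}$,
\[
\ddt\|e\|_{[0,p]}+c\|ae\|_{[0,p]}
\le C\big(1+\|(1+a)\bar f\|_{[0,m]}\big)\|e\|_{[0,p]} .
\]
The coefficient on the right is integrable on $[0,T]$. Hence, for
$0\le t_0<T$,
\begin{equation}\label{stab}
\sup_{t_0\le t\le T}\|e(t)\|_{[0,p]}+\int_{t_0}^T\|ae\|_{[0,p]}\md t
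\le C_T\|e(t_0)\|_{[0,p]},
\end{equation}
which proves uniqueness.

2. Let $v=\partial_tf$ and $v_\tau=(f(\cdot+\tau)-f)/\tau$ for $0<\tau\le1$.
For almost every $t_0>0$ we have $v_\tau(t_0)\to v(t_0)$ in $X_{0,p}$ as
$\tau\to0$; fix such a $t_0$. By \eqref{stab} with $g=f(\cdot+\tau)$, the
functions $v_\tau$ are bounded in $L_\infty((t_0,T),X_{0,p})$ and the
functions $av_\tau$ are bounded in $L_1((t_0,T),X_{0,p})$. Fatou's lemma gives
$av\in L_1((t_0,T),X_{0,p})$.

As $t_0$ can be arbitrarily small and $T$ is arbitrary, $af$ is locally
absolutely continuous from $(0,\infty)$ to $X_{0,p}$, with derivative $av$. By
\eqref{frag} and \eqref{law} it follows that
$v=\mathcal Cf+\mathcal Ff\in C((0,\infty),X_0)$.

3. It remains to control the tails of $v$. Let $\theta_R=(x^p-R^p)_+$. Then
$N_{\theta_R}\ge0$ and
$0\le\Delta_{\theta_R}\le C(x^{p-1}y+y^p)\one_{\{x+y>R\}}$. Moreover,
\begin{equation}\label{dom}
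k(x,y)(x^{p-1}y+y^p)\le Cw_p(x)\big((1+a(x))w_p(y)+(1+a(y))w_m(y)\big).
\end{equation}
Apply \eqref{kato} with $\theta_R$ and $g=f(\cdot+\tau)$, divide by $\tau$,
and let $\tau\to0$. On $(t_0,T)$ we have $(1+a)v_\tau\to(1+a)v$ in
$L_1(X_{0,p})$ and $\bar f\to f$ uniformly in $X_{0,p}$. We also have
$v_\tau\to v$ boundedly and almost everywhere in $X_{0,p}$, and
$(1+a)\bar f\to(1+a)f$ in $L_1(X_{0,m})$. By \eqref{dom} the right-hand side
converges, and Fatou's lemma gives, for all $t\in[t_0,T]$,
\[
\int\theta_R|v(t)|\le\int\theta_R|v(t_0)|
+C\int_{t_0}^T\!\!\iint_{x+y>R}k\,(x^{p-1}y+y^p)|v(x)|f(y)\md x\md y\md s .
\]
By \eqref{dom} again, this bound tends to $0$ as $R\to\infty$. Together with
continuity in $X_0$, this yields $v\in C([t_0,T],X_{0,p})$.
\end{proof}

\begin{corollary}\label{cor}
Assume \eqref{frag} and let $p>\max\{1,l\}$. The conclusion of Theorem
\ref{thcl} holds in each of the following cases.
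\begin{enumerate}
\item For some $0\le\sigma<1$,
\[
k(x,y)\le K\big((1+x)^\sigma(1+a(x))+(1+y)^\sigma(1+a(y))\big),
\]
$m=p+\sigma$, and the mass is arbitrary.
\item $k(x,y)\le\la(x)+\la(y)$, where $\la$ is locally bounded on $[0,\infty)$
and $\la(x)=O(x)+o(xa(x))$ at infinity, $m=p+1$, and the mass is arbitrary.
\item \eqref{K} holds, the fragmentation is binary, that is,
$b(x,y)=b(y-x,y)$ for $x<y$, and $p=2$, $m=3$, $2\kappa\rho<\delta_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In cases 1 and 2, \eqref{K} holds for every $\kappa>0$ with a suitable $K$,
because $a$ is locally bounded. We choose $\kappa$ so small that
$I(\kappa\rho)$ contains $p$, $m$ and $\min\{m,2\}$. In case 3 we have $n_0=2$
and $N_q(y)=\frac12\int_0^y\chi_q(x,y-x)b(x,y)\md x$. Since
$\chi_3(x,y-x)=\frac32y\chi_2(x,y-x)$, it follows that
\begin{equation}\label{bin}
\delta_3/3=\delta_2/2 .
\end{equation}
Hence both $2$ and $3$ belong to $I(\kappa\rho)$.
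\end{proof}

\begin{remark}\label{remloc}
Case 1 with $\sigma=0$ covers \eqref{sum} for all $\alpha\le1$ and all data in
$X_{0,m,+}$, $m>\max\{1,l\}$. The local classical solution of
\cite[Theorem 3.1]{Ban} conserves mass, and $\mathcal Cf$ is locally bounded
in $X_{0,m}$ along it. Since $N_m-n_0\ge cw_m$ for large sizes, integrating
its equation against $w_m$ shows that it is of order $m$. It therefore
coincides with our solution whenever both results apply with the same $m$.
\end{remark}

\section{Critical mass}

In this section $\gamma,\kappa>0$ and
\begin{equation}\label{model}
a(x)=x^\gamma,\qquad k(x,y)=\kappa(x^{1+\gamma}+y^{1+\gamma}),\qquad
b(x,y)=\frac1yh\Big(\frac xy\Big),
\end{equation}
where $0\le h\in L_1(0,1)$ and $\int_0^1zh(z)\md z=1$. Then \eqref{frag} holds
with $l=0$, and \eqref{K} holds with equality for $\la=\kappa xa$. Moreover,
$N_p(y)=\delta_py^p$, where $\delta_p=1-\int_0^1z^ph(z)\md z$ is continuous
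and strictly concave on $[1,\infty)$. Set
\[
\mu=\max_{1\le p\le2}\frac{\delta_p}p,\qquad\rho_c=\frac\mu\kappa .
\]
Informally, a large cluster absorbs small ones and grows with speed
$\kappa\rho xa(x)$. The function $p\kappa\rho-\delta_p$ is the cumulant of the
resulting growth--fragmentation process, and the sign of the cumulant is known
to govern explosion in the linear theory \cite{BS}. We do not use that theory.

\begin{theorem}\label{thcrit}
Assume \eqref{model}, and let $\fin\in X_{0,2,+}$ have mass $\rho>0$.
\begin{enumerate}
\item If $\rho\le\rho_c$, then \eqref{cf} has a global mass-conserving
solution.
\item If $\rho>\rho_c$ and \eqref{cf} has a mass-conserving solution on
$[0,T)$, then
\[
T\le\frac1{\gamma\kappa(\rho-\rho_c)}
\Big(\frac{\rho}{\|\fin\|_{[2]}}\Big)^\gamma .
\]
\item If $h(z)=h(1-z)$, then $\rho_c=\delta_2/(2\kappa)$. If moreover
$\fin\in X_{0,3,+}$ and $\rho\le\rho_c$, then \eqref{cf} has exactly one
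global solution of order $5/2$. It is classical when $\rho<\rho_c$.
\end{enumerate}
\end{theorem}

For example, $b(x,y)=2/y$ gives $\rho_c=1/(6\kappa)$ for every $\gamma>0$.

\begin{proof}
1. Choose $p\in(1,2]$ with $\delta_p=p\mu$. By \eqref{sym} and \eqref{e1},
\begin{equation}\label{mono}
\ddt\|f_n\|_{[p]}\le(p\kappa\rho-\delta_p)\|af_n\|_{[p]}\le0 .
\end{equation}
At $\rho=\rho_c$ this provides no dissipation, so we add a lower order term.
Since $\delta_1=0$, there is $q\in(1,p)$ with $\delta_q<q\mu$. By
\eqref{mono}, $\|f_n\|_{[q]}\le B:=\rho+\|\fin\|_{[p]}$. Let
$\theta=1+x^p-x^q$, which is comparable to $w_p$. From \eqref{e1} and
$\chi_q\ge qx^{q-1}y-y^q$ we get $\chi_\theta\le y(\theta'(x))_++y^q$. Hence
\[
\ddt\int\theta f_n\le\int a\big(\mu x(\theta')_++\kappa Bx-N_\theta\big)f_n .
\]
For large $x$ the bracket equals $(\delta_q-q\mu)x^q+O(x)$. So the right-hand
side is at most $C\int\theta f_n-c\|af_n\|_{[0,q]}$, and \eqref{bound} holds
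with $m=q$. Lemmas \ref{lemcomp} and \ref{lemtest} give the solution.

\medskip
2. The second moment of the solution need not be finite. We therefore use a
test function whose exponent decreases slowly from $2$ to $1$. For $0<\ep<1$
put
\[
\psi(x)=\frac x{(1+x^\ep)^{1/\ep}},\qquad\phi(x)=x\psi(x),\qquad
q(x)=\frac{x\psi'(x)}{\psi(x)}=\frac1{1+x^\ep}.
\]
Then $xq'=-\ep q(1-q)$, $\phi'=(1+q)\psi\le2$ and
$\phi''=(\psi/x)q(1+q-\ep(1-q))$. Thus $\phi''$ is positive and continuous on
$[0,\infty)$, and $\phi(0)=\phi'(0)=0$.

Fix $0<\eta<\kappa(\rho-\rho_c)/2$. Since $|xq'|\le\ep/4$, for $0<z<1$ we have
\[
\ln\frac{\psi(x)}{\psi(zx)}=\int_0^{|\ln z|}q(xe^{-s})\md s
\le q(x)|\ln z|+\frac\ep8\ln^2z .
\]
Consequently $\psi(zx)/\psi(x)\ge z^{q(x)}-(1-e^{-\ep\ln^2z/8})$. We fix $\ep$
so small that $\int_0^1(1-e^{-\ep\ln^2z/8})zh(z)\md z\le\eta$. Then
\begin{equation}\label{Nphi}
\frac{N_\phi(x)}{\phi(x)}
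=\int_0^1\Big(1-\frac{\psi(zx)}{\psi(x)}\Big)zh(z)\md z
\le\delta_{1+q(x)}+\eta\le\mu(1+q(x))+\eta .
\end{equation}

Next, $\chi_\phi(x,y)=\int_0^y(\phi'(x+s)-\phi'(s))\md s\ge0$. For each
$\zeta\in(0,1)$ there is $y_0>0$ such that
\begin{equation}\label{chiphi}
\chi_\phi(x,y)\ge(1-\zeta)y\phi'(x)\qquad\text{for }x>0,\ y\le y_0 .
\end{equation}
Indeed, choose $x_0$ with $\min\phi''\ge(1-\zeta)\max\phi''$ on $[0,2x_0]$,
and then $y_0\le x_0$ with $\phi'(y_0)\le\zeta\phi'(x_0)$. The first choice
gives \eqref{chiphi} for $x\le x_0$, and the second for $x>x_0$.

Let $f$ be a mass-conserving solution on $[0,T)$, and let $T'<T$. Put
$\phi_R(x)=R^2\phi(x/R)$ and $\Phi_R(t)=\int\phi_Rf(t)\le R\rho$. The function
$\|f(t)\|_{[0]}$ is positive and continuous, and
$\iint kff=2\kappa\|f\|_{[0]}\|af\|_{[1]}$. Hence $\|af\|_{[1]}$ is integrable
on $[0,T']$. The truncations $\theta=\phi_R(\min\{x,n\})$ satisfy
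$|\chi_\theta|\le C_R\min\{x,y\}$ and $|N_\theta|\le C_Rx$. So \eqref{weak}
holds for $\phi_R$:
\[
\Phi_R'=\int a(x)\Big(\kappa x\int\chi_{\phi_R}(x,y)f(y)\md y
-N_{\phi_R}(x)\Big)f(x)\md x .
\]
By Dini's theorem, $\int_0^{Ry_0}yf(t,y)\md y\to\rho$ as $R\to\infty$,
uniformly on $[0,T']$. Taking $\zeta$ small in \eqref{chiphi} and rescaling,
we find that for all large $R$, all $x$ and all $t\le T'$,
\[
\kappa x\int\chi_{\phi_R}(x,y)f(y)\md y\ge(\kappa\rho-\eta)x\phi_R'(x)
=(\kappa\rho-\eta)(1+q(x/R))\phi_R(x).
\]
Let $c_\eta=\kappa(\rho-\rho_c)-2\eta>0$. Using the rescaled \eqref{Nphi},
then $\phi_R(x)/x\le x$ and Jensen's inequality, we obtain
\[
\Phi_R'\ge c_\eta\int x^\gamma\phi_Rf
\ge c_\eta\int\Big(\frac{\phi_R}x\Big)^{1+\gamma}xf
\ge c_\eta\rho^{-\gamma}\Phi_R^{1+\gamma}.
\]
As $\Phi_R$ is bounded, $T'\le(\gamma c_\eta)^{-1}(\rho/\Phi_R(0))^\gamma$. We
let $R\to\infty$, so that $\Phi_R(0)\to\|\fin\|_{[2]}$, and then $\eta\to0$
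and $T'\to T$.

\medskip
3. By \eqref{bin}, the strictly concave function $\delta_p-p\delta_2/2$
vanishes at $p=2$ and $p=3$. Hence
\[
\mu=\frac{\delta_2}2=\frac{\delta_3}3,\qquad
\delta_{3/2}<\frac32\mu,\qquad\delta_{5/2}>\frac52\mu .
\]
Let $\rho\le\rho_c$. Inequality \eqref{mom} holds with $m=5/2$, and
$\|f_n\|_{[3/2]}$ is bounded by \eqref{mono} with $p=2$. The last term of
\eqref{mom} is thus at most
$C\|af_n\|_{[2]}\le\frac c2\|af_n\|_{[0,5/2]}+C\|f_n\|_{[0]}$. So a global
solution of order $5/2$ exists. Once uniqueness is proved, Corollary \ref{cor}
shows that it is classical for $\rho<\rho_c$.

For uniqueness we show that $\int\|af\|_{[3]}\md t$ diverges at most
logarithmically in the size, and then use an argument of Osgood type. Let $f$
be any solution of order $5/2$, and let
$\theta=\min\{x^3,R^{1/2}x^{5/2}\}$. We claim that, for $x\ne R$,
\[
\chi_\theta(x,y)\le y\theta'(x)+12xy^2,\qquad
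\mu x\theta'(x)-N_\theta(x)\le-cR^{1/2}x^{5/2}\one_{\{x>R\}} .
\]
The function $\theta$ lies below the power that attains the minimum at $x$.
This gives the second inequality and, by Taylor's formula, the first one for
$y\le x$. For $y>x$ we use $\chi_\theta\le\theta(x+y)-\theta(y)\le3x(2y)^2$.
By Lemma \ref{lemtest}, for $0\le t_0<t_1$,
\[
\int\theta f(t_1)+cR^{1/2}\int_{t_0}^{t_1}\!\!\int_R^\infty x^{5/2}af
\le\int\theta f(t_0)+12\kappa\int_{t_0}^{t_1}\|af\|_{[2]}\|f\|_{[2]}\md t .
\]
Taking $t_0=0$ and $R\to\infty$ shows that $\|f(t)\|_{[3]}$ is finite for all
$t$. This function is also lower semicontinuous. Therefore, given $t_0$ and
$\eta>0$, for each $t_1>t_0$ close enough to $t_0$ we have
\begin{equation}\label{D}
R^{1/2}\int_{t_0}^{t_1}\!\!\int_R^\infty x^{5/2}af\md x\md t\le\eta
\qquad\text{for all large }R.
\end{equation}

Suppose that two solutions $f,g$ of order $5/2$ agree on $[0,t_0]$. Choose
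$t_1\le t_0+1$ so that \eqref{D} holds for both, and put
$G_R=\int_0^R(1+y^3)a\bar f\md y$. By \eqref{D} and summation over dyadic
intervals, for large $R$,
\begin{equation}\label{G}
\int_{t_0}^{t_1}\!\!\int_R^\infty x^2a\bar f\le\frac\eta R,\qquad
\int_{t_0}^{t_1}G_R\md t\le C_\eta+3\eta\ln R .
\end{equation}
Let $w=1+x^2-x^{3/2}$, which is comparable to $w_2$. We apply \eqref{kato}
with $\theta=w\one_{(0,R)}$ and write $u=\int_0^Rw|e|$.

For $x<R$, since $w''\le2$,
\[
\Delta_\theta\le y(w'(x))_++Cw_2(y),\qquad
\Delta_\theta\le Cw(x)w_2(y)\one_{\{y<R\}} .
\]
Use the first bound for the part $\kappa xa(x)$ of the kernel. Together with
the fragmentation term, it produces $a|e|$ multiplied by
\[
\mu x(w')_++Cx+1-\delta_2x^2+\delta_{3/2}x^{3/2}.
\]
For large $x$ this equals $(\delta_{3/2}-\frac32\mu)x^{3/2}+O(x)<0$, so the
contribution is at most $Cu$. By the second bound, the part $\kappa ya(y)$
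contributes at most $CG_Ru$.

For $x\ge R\ge1$ we have $\Delta_\theta=\theta(y)$, $-N_\theta\le CR^2$ and
$|e|\le2\bar f$. Also $\int_R^\infty\bar f\le CR^{-2}$. Altogether,
\[
u'\le C_1(1+G_R)u+C_1\int_R^\infty x^2a\bar f+C_1R^{-2}G_R,
\]
where $C_1$ does not depend on $R$, $\eta$ or $t_1$. Since $u(t_0)=0$,
Gronwall's inequality and \eqref{G} give $u\le C_\eta R^{-1+3C_1\eta}$ on
$[t_0,t_1]$. We take $\eta<1/(3C_1)$ and let $R\to\infty$ to get $f=g$ on
$[t_0,t_1]$. By continuity, $f=g$ for all times.
\end{proof}

\begin{remark}\label{remopen}
Theorem \ref{thcrit} shows that the mass condition of Theorem \ref{thex}
cannot be relaxed beyond its endpoint in the class \eqref{K}, and that
$\sigma=1$ cannot be admitted in case 1 of Corollary \ref{cor}. Smaller kernels
in this class, such as those of \cite{Lau,Van}, may have larger thresholds. We
leave two points open. One is classical regularity at $\rho=\rho_c$. The other
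is uniqueness for non-binary fragmentation at masses for which Theorem
\ref{thex} applies but $I(\kappa\rho)$ contains no admissible pair $p,p+1$.
\end{remark}

\section{Kernels of product type}

Finally, we decide when the condition \eqref{prod} for local solvability is
enough for global solvability. The negative part combines a quadratic estimate
in the spirit of the gelation proofs of \cite{EMP} with a moving test function.

\begin{theorem}\label{thprod}
Let $0<\alpha<1$ and $\gamma>0$.
\begin{enumerate}
\item Assume \eqref{frag} and \eqref{prod}. If $\alpha\le1/2$, then case 1 of
Corollary \ref{cor} applies with $\sigma=0$. If $a(x)\le C(1+x)^\gamma$ and
$0<(2\alpha-1)\gamma<1$, it applies with $\sigma=(2\alpha-1)\gamma$.
\item Let $(2\alpha-1)\gamma>1$, $a=x^\gamma$, $k=(xy)^{\alpha\gamma}$ and
$b(x,y)=\frac6y\one_{(y/3,2y/3)}(x)$, so that \eqref{frag} and \eqref{prod}
hold. For each $\rho>0$ there is $R_0$ such that no $\fin\in X_{0,1,+}$ of
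mass $\rho$ supported in $[2R_0,\infty)$ admits a global mass-conserving
solution.
\end{enumerate}
\end{theorem}

\begin{proof}
1. It suffices to note that
$2(1+a(x))^\alpha(1+a(y))^\alpha\le(1+a(x))^{2\alpha}+(1+a(y))^{2\alpha}$.

2. Put $\beta=2\alpha\gamma$ and $\nu=1+\gamma$, so that $\beta>\nu$. Let
$R(t)$ solve $R'=R^{1+\gamma}$ with $R(0)=R_0$; it tends to infinity at a
finite time $T_0$. For a global solution $f$ and $t<T_0$ define
\[
\theta(t,x)=x\min\{1,(R(t)/x)^\nu\},\qquad U(t)=\int\theta f .
\]
The function $\theta$ is bounded in $x$ and locally Lipschitz in $t$,
uniformly in $x$. So $U'$ is given by \eqref{weak} with the extra term
$\int\partial_t\theta\,f$.

We have $\partial_t\theta=\nu R^\gamma\theta\one_{\{x>R\}}$. Since fragments
exceed a third of the parent size,
$-N_\theta\le3^\nu\theta\one_{\{x>R\}}$. Since $\theta/x$ is nonincreasing,
$\chi_\theta\le0$. For $j\ge0$ let $r_j=2^jR$, $E_j=(r_j,2r_j]$ and
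$U_j=\int_{E_j}\theta f$. If $x,y\in E_j$, then $x+y\ge\frac32\max\{x,y\}$,
and
\[
k\ge r_j^\beta,\qquad\chi_\theta\le-\tfrac13(\theta(x)+\theta(y)),\qquad
\theta(x)\le2^{-j\nu}r_j .
\]
Maximizing each term below over $U_j$, we obtain
\[
U'\le\sum_{j\ge0}\Big(Cr_j^\gamma U_j-\tfrac13\,2^{j\nu}r_j^{\beta-1}U_j^2\Big)
\le C\sum_{j\ge0}2^{-j\nu}r_j^{2\gamma+1-\beta}\le CR^{2\gamma+1-\beta}.
\]
The series converges because $2\gamma+1-\beta<\nu$. As $U(0)\le\rho/2$ and
$\mathrm dt=R^{-1-\gamma}\mathrm dR$,
\[
U(t)\le\frac\rho2+C\int_{R_0}^\infty R^{\gamma-\beta}\md R\le\frac{3\rho}4
\]
if $R_0$ is large. Thus $\int_0^{R(t)}xf(t,x)\md x\le3\rho/4$ for $t<T_0$.
Continuity in $X_0$ now gives $\|f(T_0)\|_{[1]}\le3\rho/4$.
\end{proof}

By Remark \ref{remloc}, the local classical solutions of
\cite[Theorem 3.1]{Ban} are therefore always global if $\alpha\le1/2$. For
every $\alpha\in(1/2,1)$ some of them, with bounded and compactly supported
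data of arbitrarily small mass, have a finite lifespan.

\end{document}
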